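\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ci}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{Tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{open}{Open question}
\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof. }}{\hfill$\Box$\end{trivlist}}

\title{Conditional independence structures over\\ four arbitrary random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mat\'u\v{s} determined the conditional independence structures of four random variables with finite sample spaces; there are 18\,478 of them. We solve the same problem with no restriction on the distribution. Four arbitrary random variables induce exactly 19\,834 structures. We list the 1\,356 additional ones and give a complete system of implications. Of the 24 rules that supplement the semi-graphoid axioms in the discrete case, 17 stay valid and 7 fail, and four weaker rules have to be added. All the additional structures require singular distributions: a distribution with a density relative to a product measure induces one of Mat\'u\v{s}'s structures, even if its entropies are infinite.
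\end{abstract}

\section{Introduction}
We first describe the problem and the answer, and then the plan of the text.

\subsection{Motivation}
Conditional independence (CI) is defined for arbitrary random variables, and its basic calculus, the semi-graphoid axioms, is valid in that generality \cite{Daw79,MR84}. It is therefore natural to ask what the remaining laws of CI are. Four variables form the first case in which there are any. For finite sample spaces this case was settled in \cite{MS95,Mat95,Mat99}, and Studen\'y \cite{Stu21} derived the resulting 24 rules from Shannon inequalities and five conditional Ingleton inequalities.

That derivation adds and subtracts entropies. It does not apply to paths of stochastic processes, to degenerate continuous vectors, or to general $\sigma$-fields, for which the information quantities may be infinite. Nor can one pass to a limit, because discretizing a conditioning variable destroys CI. So the discrete classification does not tell us which of its rules are laws of probability and which depend on finiteness.

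This paper gives the complete answer for four variables (Theorem~\ref{thm.main}). Seven rules fail. They include the first rule ever found beyond the semi-graphoid axioms \cite{Stu89}, and Spohn's rule \cite{Spo94}
\[
X\ci Y,\quad X\ci Y|Z,\quad X\ci Y|U,\quad Z\ci U|XY\quad\Longrightarrow\quad X\ci Y|ZU .
\]
The other seventeen rules are valid universally. Together with four new ones they generate all valid implications, and exactly 19\,834 structures occur. We also prove that the discrete classification remains correct for every distribution with a density relative to a product measure (Theorem~\ref{thm.dens}).

Two methods replace entropy. Valid rules are proved with orthogonal projections; one of them needs Lidskii's trace theorem. Counter-examples come from an infinite sequence of finite extensions in which two variables jointly learn a third, while prescribed CI statements hold exactly at every stage.

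\subsection{Structure of the paper}
Section~\ref{sec.prel} fixes notation and states the discrete classification, and Section~\ref{sec.former} reviews earlier work. Section~\ref{sec.impl} presents the valid implications, the counter-examples and the result on densities. Their proofs are in Appendices~\ref{app.rules}, \ref{app.con} and~\ref{app.dens}. Section~\ref{sec.struct} derives the classification, and Section~\ref{sec.concl} concludes.

\section{Preliminaries}\label{sec.prel}

\subsection{Random vectors and their CI structures}
Let $N=\{x,y,z,u\}$. A \emph{random vector} $\xi=(X,Y,Z,U)$ has components indexed by $N$, with values in standard Borel spaces. These can always be coded by real numbers. The vector is \emph{discrete} if the four spaces are finite.

For distinct $i,j\in N$ and $K\subseteq N\setminus\{i,j\}$, the \emph{statement} $ij|K$ says that $\xi_i$ and $\xi_j$ are conditionally independent given $\xi_K$. Its \emph{order} is $|K|$. We identify $ij|K$ with $ji|K$, write $ij$ for $ij|\emptyset$, and write $ij|{*}$ when $K$ consists of both remaining indices. There are $6+12+6=24$ statements. The \emph{CI structure} of $\xi$ is the set of those that hold. It determines all CI relations among disjoint subvectors \cite[Lemma~1]{Stu21}. A structure is \emph{discrete} if some discrete vector induces it.

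Pairing the components of two independent vectors intersects their structures. Hence the class of CI structures is closed under intersection.

\begin{remark}\label{rem.fields}\rm
Arbitrary sub-$\sigma$-fields $\mathcal F_i$, $i\in N$, of a probability space give no further structures. Start with countable algebras $\mathcal G_i\subseteq\mathcal F_i$ containing witnesses of every failing statement. Enlarge them, keeping them countable, so that for each $K$ and each event $G$ of the algebra they jointly generated, $\E[1_G|\mathcal F_K]$ is measurable for the join of the enlarged algebras indexed by $K$. Repeat this countably often. The resulting $\sigma$-fields are generated by real random variables and have the same structure.
\end{remark}

\subsection{Semi-graphoids}
A set of statements is a \emph{semi-graphoid} if it satisfies
\begin{equation}
ij|K\ \ \&\ \ ik|jK\quad\Longrightarrow\quad ik|K\ \ \&\ \ ij|kK. \tag{S}
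\end{equation}
Every CI structure is a semi-graphoid. We use $+$ to adjoin statements to a set, and abbreviate
\[
\cA=\{xy|z,\ xy|u,\ zu|{*}\},\qquad \cB=\{xy|z,\ xz|u,\ zu|{*}\}.
\]
The set of the twelve statements of order $0$ or $2$ is denoted by $\cO$.

\subsection{Projections}
We identify a random variable with the $\sigma$-field it generates, modulo null sets. Juxtaposition denotes the join and $\wedge$ the intersection. Let $P_A$ be conditional expectation given $A$, viewed as an orthogonal projection in $L^2$. We use three standard facts.
\begin{itemize}
\item[(P1)] If $A\ci B|C$, then $P_{AC}v=P_Cv$ for $v\in L^2(B)$. Consequently $P_AP_B=P_AP_CP_B$ and $A\wedge B\subseteq C$.
\item[(P2)] Conversely, $A\ci B|C$ holds if $P_{AC}v$ is $C$-measurable for all $v\in L^2(B)$, or equivalently if $\|P_{AC}v\|\le\|P_Cv\|$ for these $v$.
\item[(P3)] If $A\ci B|C$ and $A\ci C|B$, then $A\ci BC\,|\,B\wedge C$. Indeed, $P_{BC}v=P_Bv=P_Cv$ for $v\in L^2(A)$.
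\end{itemize}

\subsection{The discrete rules}
Each rule below is required for all labellings of $N$. The names are those of \cite{Stu21}.
\[
\begin{array}{lll}
\text{(E:1)}& xy|z,\ xz|u,\ xu|y &\Rightarrow\ xy|u,\ xz|y,\ xu|z\\
\text{(E:2)}& xy|z,\ yz|u,\ zu|x,\ xu|y &\Rightarrow\ xy|u,\ yz|x,\ zu|y,\ xu|z\\
\text{(E:3)}& xy|{*},\ zu|{*},\ xz,\ yu &\Rightarrow\ xy,\ zu,\ xz|{*},\ yu|{*}\\
\text{(E:4)}& \cA+zu &\Rightarrow\ xy,\ xy|{*},\ zu|x,\ zu|y\\
\text{(E:5)}& \cB+yu &\Rightarrow\ xy,\ xz|{*},\ yu|z,\ zu|x
\end{array}
\]
\[
\begin{array}{ll@{\qquad}ll}
\text{(I:1)}& xy,\,xy|z,\,zu|x,\,zu|y\Rightarrow zu &
\text{(I:11)}& xy|z,\,xz|u,\,zu|x,\,zu|y\Rightarrow xz|y\\
\text{(I:2)}& xy,\,xz|u,\,zu|x,\,zu|y\Rightarrow zu &
\text{(I:12)}& xy|z,\,xz|u,\,yz|u,\,zu|y\Rightarrow xz|y\\
\text{(I:3)}& xy,\,xy|u,\,xz|u,\,zu|y\Rightarrow xz &
\text{(I:13)}& \cA+xy\Rightarrow xy|{*}\\
\text{(I:4)}& xy,\,xz|u,\,xu|z,\,zu|y\Rightarrow xz &
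\text{(I:14)}& \cB+xy|u\Rightarrow xz|{*}\\
\text{(I:5)}& xy,\,xz|u,\,yu|z,\,zu|y\Rightarrow xz &
\text{(I:15)}& \cB+xy\Rightarrow xz|{*}\\
\text{(I:6)}& xy,\,xz|u,\,yz|u,\,zu|y\Rightarrow xz &
\text{(I:16)}& \cB+yu|z\Rightarrow xz|{*}\\
\text{(I:7)}& xy,\,xy|z,\,xz|u,\,zu|y\Rightarrow xz &
\text{(I:17)}& \cB+xu|z\Rightarrow xz|{*}\\
\text{(I:8)}& xy|z,\,xz|u,\,yu|z,\,zu|y\Rightarrow xz|y &
\text{(I:18)}& \cB+zu|x\Rightarrow xz|{*}\\
\text{(I:9)}& xy|z,\,xy|u,\,xz|u,\,zu|y\Rightarrow xz|y &
\text{(I:19)}& \cB+yz|u\Rightarrow xz|{*}\\
\text{(I:10)}& xy|z,\,xz|u,\,xu|z,\,zu|y\Rightarrow xz|y &&
\end{array}
\]

\begin{theorem}[\cite{MS95,Mat95,Mat99,Sim07}; see {\cite[\S5]{Stu21}}]\label{thm.matus}
A semi-graphoid over $N$ is discrete if and only if it satisfies {\rm(E:1)--(E:5)} and {\rm(I:1)--(I:19)}. There are $18\,478$ discrete structures.
\end{theorem}

Our presentation differs from \cite{Stu21} only in form. The converse of each E-rule is a relabelling of the same rule. We have relabelled (E:5), and replaced some conclusions by ones that are equivalent under the premises and (S). Finally, \cite{Stu21} allows sets in place of single variables. An instance with an empty set involves at most three blocks, and it holds in every semi-graphoid because all semi-graphoids over three variables are discrete.

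\section{Overview of related former results}\label{sec.former}

\subsection{Discrete variables}
The rules (E:1)--(E:5) describe the structures induced by polymatroids \cite{Stu89,Stu94}. The I-rules are due to Spohn \cite{Spo94} and Mat\'u\v{s} \cite{Mat95,Mat99}, and the number in Theorem~\ref{thm.matus} was computed by \v{S}ime\v{c}ek \cite{Sim07}. After \cite{Stu21}, Boege \cite{Boe22} completed the list of conditional Ingleton inequalities. The lattice of discrete structures is studied further in \cite{BBS24}, and four binary variables are treated in \cite{Bin26}. For an unbounded number of discrete variables, CI implication is undecidable \cite{Li23,KY22}.

\subsection{Other distributions}
The polymatroid rules hold whenever the multiinformation is finite, and the dependence of CI structures on the class of distributions is among the open themes of \cite[Chapter~9]{Stu05}. Four regular Gaussian variables were classified in \cite{LM07}, and possibly singular ones were studied in \cite{Sim06}. The failure of (E:3) is elementary and is not claimed as new. It can be seen on the singular Gaussian vector $(A,A+B,B,A-B)$ with $A,B$ independent and standard. We know of no earlier counter-example to any of the other six rules.

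\subsection{Borrowed ideas}
Mat\'u\v{s} \cite[Proposition~2.1]{Mat95} proved (I:2), (I:4)--(I:6), (I:8), (I:10)--(I:12), (I:17) and (I:18) for $\sigma$-fields by means of (P3). We include short proofs of these for completeness. Redrawing one variable from another is the conditional-product device used in \cite{Stu21} for the second and fifth inequalities. Appendix~\ref{app.dens} also uses Spohn's factorization, a divergence estimate modelled on \cite{ZY97}, and a reduction to two parameter values in the spirit of pairwise sufficiency \cite{HS49}.

\section{CI implications for arbitrary random variables}\label{sec.impl}

\subsection{Valid implications}
The four new rules are weakenings of (E:4) and (E:5), each with a fifth premise:
\[
\begin{array}{lll}
\text{(G:1)}& \cA+\{zu,\ zu|x\}&\Rightarrow\ zu|y,\ xy|{*}\\
\text{(G:2)}& \cB+\{yu,\ yu|z\}&\Rightarrow\ zu|x\\
\text{(G:3)}& \cB+\{yu,\ zu|x\}&\Rightarrow\ yu|z\\
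\text{(G:4)}& \cB+\{yu,\ xu|z\}&\Rightarrow\ yu|z.
\end{array}
\]
We call (E:1), (E:2), (I:1)--(I:12), (I:16)--(I:18) and (G:1)--(G:4) the \emph{universal rules}.

\begin{theorem}\label{thm.rules}
The CI structure of every random vector satisfies the universal rules.
\end{theorem}

The proof is in Appendix~\ref{app.rules}.

\subsection{Counter-examples}
Two simple examples deal with (E:3). In both, $A$ and $B$ are independent and Haar distributed on a compact group, and $\xi=(A,B,A+B,A-B)$.

\begin{example}\label{ex.circle}\rm
Take the group $\mathbb R/\mathbb Z$. Every pair of components is independent, and every pair except $(Z,U)$ determines $\xi$. Given $(Z,U)$, the pair $(X,Y)$ takes two values that differ by $(\frac12,\frac12)$. So all of $\cO$ holds except $xy|{*}$.
\end{example}

\begin{example}\label{ex.adic}\rm
Take the $2$-adic integers. Every pair determines $\xi$, and every pair except $(Z,U)$ is independent. The variables $Z$ and $U$ have the same parity. So all of $\cO$ holds except $zu$.
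\end{example}

The remaining counter-examples are the core of the paper.

\begin{theorem}\label{thm.con}
For each row of the following table there is a random vector that satisfies the statements in the middle column and violates the one in the last column.
\[
\begin{array}{c|l|l}
1& \cA+\{zu,\ xy\}& xy|{*}\\
2& \cA+\{zu,\ xy,\ xy|{*}\}& zu|x\\
3& \cA+\{zu,\ xy|{*}\}& xy\\
4& \cA+\{xy,\ zu|x\}& xy|{*}\\
5& \cB+\{yu,\ xy\}& xz|{*}\\
6& \cB+\{yu,\ xy,\ xz|{*}\}& yu|z\\
7& \cB+\{yu,\ xz|{*}\}& xy\\
8& \cB+\{xy,\ xy|u,\ yz|u\}& xz|{*}
\end{array}
\]
\end{theorem}

The proof is in Appendix~\ref{app.con}. Row 1 refutes (E:4) and (I:13), row 5 refutes (E:5), and row 8 refutes (I:14), (I:15) and (I:19).

\subsection{Distributions with densities}
Call $\xi$ \emph{dominated} if its law has a density relative to a product of four $\sigma$-finite measures. This covers countable sample spaces, Lebesgue densities, and all laws of finite multiinformation.

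\begin{theorem}\label{thm.dens}
The CI structure of every dominated random vector over $N$ is discrete.
\end{theorem}

The proof is in Appendix~\ref{app.dens}. No integrability is assumed.

\section{The CI structures}\label{sec.struct}

\subsection{Exceptional structures}
A set of statements is \emph{exceptional} if, after relabelling, it belongs to one of these families.
\[
\begin{array}{llr}
&&\text{number}\\
\text{(F0)}& \text{subsets of $\cO$ that violate (E:3)}&1098\\
\text{(F1)}& \cA+zu+S,\quad S\subseteq\{xy,\ xy|{*}\}&24\\
\text{(F2)}& \cA+xy+S,\quad S\subseteq\{zu|x\}&18\\
\text{(F3)}& \cB+S,\quad \emptyset\ne S\subseteq\{xy,\ xy|u,\ yz|u\}&120\\
\text{(F4)}& \cB+yu+S,\quad S\subseteq\{xy,\ xz|{*}\}&96
\end{array}
\]
Each exceptional set violates a rule of Theorem~\ref{thm.matus}, so none is discrete.

To count (F0), view a subset of $\cO$ as two graphs on $N$, one for each order. It violates (E:3) exactly when the sets of perfect matchings contained in the two graphs are non-empty and different. A prescribed set of $k$ matchings arises from $3^{3-k}$ graphs. Thus $37$ graphs contain a matching, and the count is $37^2-(3\cdot9^2+3\cdot3^2+1)=1098$.

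In (F1), each of the four sets has $6$ labellings. In (F2), the two sets have $6$ and $12$. In (F3), the four sets containing $yz|u$ are invariant under $x\leftrightarrow y$ and have $12$ labellings, and the other three have $24$. In (F4), each of the four sets has $24$. No two of these 17 sets are relabellings of each other, so there are $1\,356$ exceptional sets in all.

\begin{lemma}\label{lem.cases}
Let $\cM$ be a semi-graphoid satisfying the universal rules.
\begin{itemize}
\item[\rm(a)] If $\cM$ violates {\rm(E:3)}, then $\cM\subseteq\cO$.
\item[\rm(b)] If $\cM\supseteq\cB+yu$, then $\cM$ contains all conclusions of {\rm(E:5)}, or $\cM\subseteq\cB+\{yu,xy,xz|{*}\}$.
\item[\rm(c)] If $\cM\supseteq\cB$ and $xz|{*}\notin\cM$, then $\cM\subseteq\cB+\{yu,xy\}$, or $\cM=\cB+zu|y$, or $\cM\subseteq\cB+\{xy,xy|u,yz|u\}$.
\item[\rm(d)] If $\cM\supseteq\cA+zu$, then $\cM$ contains all conclusions of {\rm(E:4)}, or $\cM\subseteq\cA+\{zu,xy,xy|{*}\}$.
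\item[\rm(e)] If $\cM\supseteq\cA+xy$ and $xy|{*}\notin\cM$, then either $\cM$ belongs to {\rm(F3)} after a relabelling that preserves $\{x,y\}$, or $\cM$ consists of $\cA+xy$ and at most one of $zu$, $zu|x$, $zu|y$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $\cM$ contains the premises of (E:3) and a statement of order one. The rule is invariant under the Klein four-group, so we may assume that this statement is $xz|y$, $xu|y$ or $zu|y$. By (S) and $zu|{*}$, we have $zu|y\in\cM$ in each case. Now apply (S) four times:
\[
\begin{array}{ll}
zu|y,\ yu\Rightarrow zu,\ yu|z;\qquad& yu|z,\ xy|{*}\Rightarrow yu|{*},\ xy|z;\\
xy|z,\ xz\Rightarrow xy,\ xz|y;& xz|y,\ zu|{*}\Rightarrow xz|{*}.
\end{array}
\]
All four conclusions have been obtained.

For (b) and (c), combine (S) with the member of $\cB$ at the head of each column:
\[
\begin{array}{l|l|l}
xy|z & xz|u & zu|{*}\\ \hline
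xz\Rightarrow xz|y & xu\Rightarrow xz & xz|y\Rightarrow zu|y,\ xz|{*}\\
yz\Rightarrow yz|x & zu\Rightarrow xz & xu|y\Rightarrow zu|y,\ xu|{*}\\
xu|{*}\Rightarrow xu|z,\ xy|{*} & xy|{*}\Rightarrow xy|u,\ xz|{*} & yz|x\Rightarrow zu|x,\ yz|{*}\\
yu|{*}\Rightarrow yu|z,\ xy|{*} & yz|{*}\Rightarrow yz|u,\ xz|{*} & yu|x\Rightarrow zu|x,\ yu|{*}
\end{array}
\]
Following the arrows, each of these twelve statements implies $xz|{*}$, and also implies one of the six statements
\begin{equation}\label{eq.six}
yu|z,\quad xu|z,\quad zu|x,\quad xy|u,\quad yz|u,\quad zu|y.
\end{equation}
The only other statements outside $\cB$ are $xy$, $yu$ and $xz|{*}$.

(b) If the inclusion fails, $\cM$ contains a statement from \eqref{eq.six}. Together with $yu$, either of $yz|u$ and $zu|y$ gives $yu|z$, while $xy|u$ gives $yu|x$ and hence $zu|x$. So $\cM$ contains one of $yu|z$, $xu|z$, $zu|x$. By (G:2)--(G:4) it contains both $yu|z$ and $zu|x$. Then (I:16) gives $xz|{*}$, and (I:3) for the labelling $(y,u,x,z)$ gives $xy$.

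(c) The twelve statements are absent. So are the first three in \eqref{eq.six}, by (I:16)--(I:18). If $yu\in\cM$, apply (b). Otherwise only $xy$, $xy|u$, $yz|u$ and $zu|y$ can be added to $\cB$. By (I:7), (I:9) and (I:12), the last of these excludes the other three.

For (d) and (e), call a statement \emph{mixed} if it relates one of $x,y$ to one of $z,u$. The non-mixed statements outside $\cA$ are $xy$, $xy|{*}$, $zu$, $zu|x$, $zu|y$. In the presence of $\cA$, (S) gives
\[
xz\ \Rightarrow\ xz|y\ \Rightarrow\ xz|{*}\ \Rightarrow\ xz|u,\ xy|{*}.
\]
Up to the symmetries $x\leftrightarrow y$ and $z\leftrightarrow u$, every mixed statement therefore yields $xz|u$.

(d) Since $xz|u$ and $zu$ give $zu|x$, failure of the inclusion puts $zu|x$ or $zu|y$ in $\cM$. Then (G:1), and (I:1) for the labelling $(z,u,x,y)$, give all the conclusions.

(e) If $\cM$ contains a mixed statement, we may assume $\cM\supseteq\cB+xy|u$. As $xz|{*}\notin\cM$, part (c) puts $\cM$ in (F3). Otherwise only $zu$, $zu|x$, $zu|y$ can be added. The last two imply the first by (I:1), and the first with either of the others implies $xy|{*}$ by (G:1).
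\end{proof}

\subsection{Overview: two complementary characterizations}

\begin{theorem}\label{thm.main}
For a set $\cM$ of statements over four variables, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $\cM$ is the CI structure of four real random variables, or equivalently of four $\sigma$-fields.
\item[\rm(ii)] $\cM$ is a semi-graphoid satisfying the universal rules.
\item[\rm(iii)] $\cM$ is discrete or exceptional.
\end{itemize}
There are exactly $18\,478+1\,356=19\,834$ such sets.
\end{theorem}

\begin{proof}
Theorem~\ref{thm.rules} and Remark~\ref{rem.fields} give (i)$\Rightarrow$(ii).

Assume (ii), and suppose that $\cM$ is not discrete. By Theorem~\ref{thm.matus} it violates one of seven rules, and Lemma~\ref{lem.cases} applies. A violation of (E:3), (E:4) or (E:5) puts $\cM$ in (F0), (F1) or (F4), respectively. A violation of (I:13) puts it in (F1), (F2) or (F3). A violation of (I:14), (I:15) or (I:19) puts it in (F3) or (F4). This proves (iii).

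It remains to realize the exceptional sets. By Lemma~\ref{lem.cases}(a), Examples~\ref{ex.circle} and~\ref{ex.adic} satisfy no statement of order one. Their relabellings and intersections give every proper subset of $\cO$, which covers (F0).

By Lemma~\ref{lem.cases}(b)--(e), the vectors of Theorem~\ref{thm.con} satisfy \emph{exactly} the statements in the middle column. Rows 1--3 and the intersection of rows 1 and 3 give (F1). Row 4 and its intersection with its image under $x\leftrightarrow y$ give (F2). Rows 5--7 and the intersection of rows 5 and 7 give (F4).

For (F3), intersect row 8 with any selection of three discrete structures. A fair bit $X=Y=Z=U$ removes only $xy$. Independent fair bits $X,Y$, with $U=X\oplus Y$ and $Z$ constant, remove only $xy|u$. A fair bit $Y=Z$, with $X$ and $U$ constant, removes only $yz|u$.
\end{proof}

\section{Conclusions}\label{sec.concl}
The implication problem for four random variables now has a complete answer both with and without a density. The discrete rules are correct for all dominated laws, and the universal rules for all laws. Apart from Theorem~\ref{thm.matus}, no step relies on a computer.

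The vectors of Theorem~\ref{thm.con} are built from infinitely many bits. It would be useful to know how much of this is needed.

\begin{open}\rm
Which structures in (F1)--(F4) are induced by laws with smooth densities on finite unions of finite-dimensional manifolds, the four variables being smooth maps?
\end{open}

\appendix

\section{Appendix: proofs of the universal rules}\label{app.rules}
The letters $a,b,f,g$ denote square-integrable functions of $X,Y,Z,U$, respectively. We use (P1) and (P2) without further mention.

\subsection{The rules (E:1) and (E:2)}
The premises of (E:1) give
\[
\|P_Ya\|\le\|P_{YZ}a\|=\|P_Za\|\le\|P_{ZU}a\|=\|P_Ua\|\le\|P_{UY}a\|=\|P_Ya\|.
\]
The three inequalities are thus equalities, which are the three conclusions.

For (E:2), put $T=P_XP_U$. The premises give
\[
T=P_XP_YP_U=P_XP_ZP_YP_U=P_XP_ZP_UP_YP_U=(P_XP_ZP_X)\,T\,(P_UP_YP_U).
\]
Iterate this identity. The powers of a positive contraction converge strongly to the projection on its fixed space, so $T=P_{X\wedge Z}\,T\,P_{U\wedge Y}$. Hence $P_{XZ}g=P_Xg$ is $Z$-measurable, which is $xu|z$. The cycle $x\to y\to z\to u\to x$ preserves the premises and yields the other conclusions.

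\subsection{The rules (I:1)--(I:12)}
Here all functions are centred.

\emph{(I:1).} $\|P_Zg\|^2=\langle P_ZP_Xg,P_ZP_Yg\rangle=\langle P_Xg,P_Yg\rangle=0$.

\emph{(I:2).} Put $W=X\wedge U$. By (P3), $P_Uf=P_Wf$, and $\|P_Wf\|^2=\langle P_Wf,f\rangle=\langle P_Wf,P_Yf\rangle=0$.

\emph{(I:7).} $\|P_Za\|^2=\langle P_Za,P_Ua\rangle=\langle P_YP_Za,P_Ua\rangle=\langle P_Ya,P_Ua\rangle=0$.

In the other cases, put $v=P_Za=P_ZP_Ua$. It suffices to prove $v\in L^2(Y)$. Indeed, $xy$ then gives $\|v\|^2=\langle a,v\rangle=0$, while $xy|z$ shows that $P_{YZ}a=v$ is $Y$-measurable. Note also that $v=P_ZP_Av$ forces $v\in L^2(A)$, by comparison of norms.

\emph{(I:3), (I:9).} Here $v=P_ZP_YP_Ua=P_ZP_Ya$. This is $0$ in the first case and $P_ZP_Yv$ in the second.

\emph{(I:4), (I:10).} By (P3), $v=P_{Z\wedge U}a$, and $Z\wedge U\subseteq Y$.

\emph{(I:5), (I:8).} By (P3), $P_ZP_U=P_{Y\wedge Z}P_U$, so $v\in L^2(Y)$.

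\emph{(I:6), (I:12).} Put $W=Y\wedge U$. By (P3), $v=P_ZP_Wa$. In the first case $P_Wa=0$. In the second, $P_Wa=P_WP_Ya=P_WP_YP_Za=P_Wv$, so $v\in L^2(W)$.

\emph{(I:11).} Put $W=X\wedge U$. By (P3),
$v=P_ZP_Wa=P_ZP_YP_Wa=P_ZP_YP_ZP_Wa=P_ZP_Yv$.

\subsection{The rules (I:17), (I:18), (G:3) and (G:4)}
Assume $\cB$. Put $W=Z\wedge U$ if $xu|z$ holds, and otherwise assume $zu|x$ and put $W=X\wedge U$. In both cases
\[
W\subseteq U,\qquad W\subseteq XY,\qquad X\ci Z|W,\qquad XW\ci Y|Z .
\]
The last two relations give $X\ci YZ|W$, hence $X\ci Z|YW$. Together with $Z\ci U|XYW$, this gives $Z\ci XU|YW$. Therefore $Z\ci X|YU$.

Suppose that $yu$ holds as well. Then $U\ci Y|W$. Since $U\ci Z|YW$, we obtain $U\ci YZ|W$, and so $U\ci Y|ZW$. With $W\ci Y|Z$ this gives $yu|z$.

\subsection{The rules (I:16) and (G:2)}
Assume $\cB+yu|z$. Draw $Y'$ from the conditional law of $Y$ given $Z$, conditionally independently of $\xi$. Replacing $Y$ by $Y'$ preserves the laws of $(X,Y,Z)$ and $(Y,Z,U)$. Moreover, $xz|u$ gives $X\ci Y'Z|U$. Thus
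\begin{align*}
\|P_{XYU}f\|&=\|P_{XY}f\|=\|P_{XY'}f\|\le\|P_{XY'U}f\|\\
&=\|P_{Y'U}f\|=\|P_{YU}f\|\le\|P_{XYU}f\|.
\end{align*}
Equality in the two inequalities means $Z\ci U|XY'$ and $xz|{*}$.

If $yu$ holds too, then $Y'\ci U$ and $Y'\ci X|U$ give $U\ci Y'|X$. Hence $U\ci Y'Z|X$, which contains $zu|x$.

\subsection{The rule (G:1)}
By (I:1), $X\ci Y$. So $L^2(XY)=L^2(X)\otimes L^2(Y)$. For bounded $f,g$, put $F=P_{XY}f$ and $G=P_{XY}g$.

Let $H_Z$ and $H_U$ be the closures of $P_XL^2(Z)$ and $P_XL^2(U)$ in $L^2(X)$. By $zu$ and $zu|x$, every element of $H_Z$ is uncorrelated with every element of $H_U$. If $a\perp H_Z$, then $P_Za=0$, and for bounded $b$,
\[
\E[abF]=\E[abf]=\E[f\cdot P_Za\cdot P_Zb]=0 .
\]
Thus $F\in H_Z\otimes L^2(Y)$, and likewise $G\in H_U\otimes L^2(Y)$. For almost every $y$, the functions $F(\cdot,y)$ and $G(\cdot,y)$ are therefore uncorrelated. Using $zu|{*}$,
\[
\E[fg|Y]=\E[FG|Y]=\E[f|Y]\,\E[g|Y].
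\]
This is $zu|y$.

Now let $a,b,f,g$ be bounded. Define $T_av=a\,P_Xv$, and define $T_b,T_f,T_g$ in the same way from $Y,Z,U$. For bounded functions $a'$ of $X$ and $b'$ of $Y$, the statement $xy|z$ gives $\langle a',T_aT_fT_b\,b'\rangle=\E[a'b'\,abF]$. Since $X\ci Y$, the operator $T_aT_fT_b$ is Hilbert--Schmidt, with kernel $abF$. Similarly, $P_YT_gP_X$ is Hilbert--Schmidt, with kernel $G$. Their product is of trace class, and
\[
\tr(T_aT_fT_bT_gP_X)=\E[abFG]=\E[abfg].
\]
Exchange the roles of $(X,Y)$ and $(Z,U)$, using $zu$, $zu|x$ and $zu|y$. This shows that $T_fT_bT_gT_aP_Z$ is of trace class, and
\[
\tr(T_fT_bT_gT_aP_Z)=\E[fg\cdot P_{ZU}a\cdot P_{ZU}b].
\]
These two operators are $CD$ and $DC$, where $C=T_aP_Z$ and $D=T_fT_bT_gP_X$. For bounded $C,D$, the products $CD$ and $DC$ have the same non-zero eigenvalues with the same algebraic multiplicities. By Lidskii's theorem \cite[Chapter~3]{Sim05}, the trace of a trace-class operator is the sum of its eigenvalues. So the two traces agree. As $f$ and $g$ are arbitrary, $P_{ZU}(ab)=P_{ZU}a\cdot P_{ZU}b$. This is $xy|{*}$, and Theorem~\ref{thm.rules} is proved.

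\section{Appendix: the constructions}\label{app.con}
All finite vectors in this appendix have rational probabilities. An \emph{extension} of $\xi$ is a finite vector $\xi'$ with $X'=(X,X^+),\dots,U'=(U,U^+)$. It is specified by the law of the new parts given $\xi=(x,y,z,u)$; from now on these letters also denote values. The extension is \emph{conservative} for $K\subseteq N$ if $\xi_K^+\ci\xi\,|\,\xi_K$.

We check CI by factorization. Suppose that $ij|K$ holds for $\xi$. Suppose also that the conditional density of $\xi^+_{ijK}$ given $\xi_{ijK}$ is a function of $\xi'_{iK}$ times a function of $\xi'_{jK}$. Then $ij|K$ holds for $\xi'$.

\subsection{The revealing step}
The next lemma lets $X$ and $Y$ jointly gain information about $Z$. The size of the gain does not depend on the sample spaces, and this is what allows iteration.

\begin{lemma}\label{lem.step}
Let $\xi$ be finite, let $\varphi$ be a $\{0,1\}$-valued function of $Z$, and put $m=\E[\varphi|XY]$. Let $\eps\in(0,1/50]$ be rational. For each type below there is an extension that preserves every listed statement holding for $\xi$, and is conservative for the listed sets.
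\[
\begin{array}{c|l|l}
\text{type}&\text{statements}&\text{sets}\\ \hline
1& xy,\ xy|z,\ xy|u,\ zu&\{x\},\ \{z,u\}\\
2& xy,\ xy|z,\ xy|u,\ zu|x&\\
3& xy,\ xy|z,\ xz|u,\ yu&\{z\},\ \{y,u\}\\
4& xy,\ xy|z,\ xy|u,\ xz|u,\ yz|u&\{z,u\}
\end{array}
\]
In type $2$ we have $I(\xi;Z^+U^+)\le\eps^4$. In every type there are a $\pm1$-valued function $\sigma$ of $(X',Y')$ and a constant $\gamma\ge\eps/6$ such that
\begin{equation}\label{eq.sigma}
\E[\sigma|\xi]=\gamma\,(\varphi-m).
\end{equation}
\end{lemma}

\begin{proof}
Let $i$ and $j$ range over the values of $X$ and $Y$. Put
\[
r(i,j,z)=\varphi(z)-m(i,j),\qquad r'(i,j,u)=\E[\varphi-m\,|\,X=i,Y=j,U=u],
\]
with conditional expectations on null events set to $0$. Then $|r|,|r'|\le1$. The new parts consist of signs $\pm1$, and densities refer to the uniform distribution on them.

\smallskip\noindent\emph{Types 1--3.}
Let $X^+=s$, $Y^+=(t_i)_i$, $Z^+=(\zeta_i)_i$ and $U^+=(\eta_i)_i$. Put $b_i=r(i,y,z)/6$ and $\Phi_i=b_it_i\zeta_i+c_it_i\eta_i+k_i\zeta_i\eta_i$. Given $\xi$, the signs have density
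\[
\bigl(1+\eps s\zeta_x+\alpha s\eta_x+\eps b_x\,st_x+\Phi_x\bigr)\prod_{i\ne x}(1+\Phi_i),
\]
with these coefficients:
\[
\begin{array}{c|c|c|c}
\text{type}&\alpha&c_i&k_i\\ \hline
1&\eps&r'(i,y,u)/6&0\\
2&\eps&r'(i,y,u)/6&\eps^2\text{ if }i=x,\text{ and }0\text{ otherwise}\\
3&6\eps&0&1/6
\end{array}
\]
Each factor has at most six non-constant terms, each of size at most $1/6$. So this is a probability density. Averaging over a sign deletes the terms that contain it.

The density of $(X^+,Y^+)$ is $1+\eps b_x\,st_x$. This gives \eqref{eq.sigma} with $\sigma=st_x$. It also preserves $xy$, because $b_x$ has mean zero given $(X,Y)$.

The density of $(X^+,Y^+,Z^+)$ is $(1+\eps s\zeta_x)\prod_i(1+b_it_i\zeta_i)$. This preserves $xy|z$.

In types 1 and 2, the density of $(X^+,Y^+,U^+)$ is
\[
(1+\eps s\eta_x+c_xt_x\eta_x+\eps b_x\,st_x)\prod_{i\ne x}(1+c_it_i\eta_i).
\]
It depends on $z$ only through $b_x$. Averaging over $z$ given $(x,y,u)$ replaces $b_x$ by $c_x$, and yields $(1+\eps s\eta_x)\prod_i(1+c_it_i\eta_i)$. This preserves $xy|u$.

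In type 1, the pair $(Z^+,U^+)$ is uniform given $\xi$, and so is $X^+$. This gives the remaining claims for that type.

In type 2, the density of $(X^+,Z^+,U^+)$ is $(1+\eps s\zeta_x)(1+\eps s\eta_x)$, which preserves $zu|x$. The density of $(Z^+,U^+)$ is $1+\eps^2\zeta_x\eta_x$. Its Kullback--Leibler divergence from the uniform law is at most its $\chi^2$-divergence $\eps^4$, and this bounds $I(\xi;Z^+U^+)$.

In type 3, the density of $(X^+,Z^+,U^+)$ is $(1+6\eps s\eta_x)\prod_i(1+\zeta_i\eta_i/6)$, which preserves $xz|u$. The pair $(Y^+,U^+)$ is uniform given $\xi$, and so is $Z^+$.

\smallskip\noindent\emph{Type 4.}
Put $\kappa=1/4$. Given $\xi$, generate an independent block of six signs $(s,t,\zeta,\zeta',\eta,\eta')$ for every pair $(i,j)$. With $r=r(i,j,z)$ and $r'=r'(i,j,u)$, its density is $JL$, where
\begin{align*}
J&=(1+r\zeta\zeta')\,(1+\kappa\zeta\eta+\kappa\zeta'\eta'+\kappa^2r'\eta\eta'),\\
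L&=1+\kappa s\eta+\kappa t\eta'+st\,(\kappa^4\zeta\zeta'+\kappa^2\eta\eta'-\kappa^4r').
\end{align*}
Both are non-negative. The function $J$ has mean one, and $L$ averages to one over $(s,t)$. Let $Z^+$ consist of all signs $\zeta,\zeta'$, and $U^+$ of all signs $\eta,\eta'$. Put $X^+=(s_{xj})_j$ and $Y^+=(t_{iy})_i$, and discard the other signs $s,t$. Only the block $(x,y)$ retains both $s$ and $t$.

Direct averaging gives the following marginal densities of a block:
\[
\begin{array}{ll}
(s,\zeta,\zeta',\eta,\eta'):& J\,(1+\kappa s\eta),\\
(t,\zeta,\zeta',\eta,\eta'):& J\,(1+\kappa t\eta'),\\
(s,t,\zeta,\zeta'):& (1+r\zeta\zeta')(1+\kappa^2s\zeta)(1+\kappa^2t\zeta'),\\
(s,t,\eta,\eta'):& (1+\kappa^2r'\eta\eta')\bigl[(1+\kappa s\eta)(1+\kappa t\eta')+\kappa^4(r-r')st\bigr],\\
(s,t):&1+\kappa^4r\,st.
\end{array}
\]
The product of all the factors $J$ involves neither $x$ nor $y$. So the extension is conservative for $\{z,u\}$, and the first two lines show that $xz|u$ and $yz|u$ are preserved. The third line does the same for $xy|z$.

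In the fourth line, the term with $r-r'$ survives only in the block $(x,y)$. There it vanishes on averaging over $z$ given $(x,y,u)$, so $xy|u$ is preserved. The last line preserves $xy$ and gives \eqref{eq.sigma}, with $\sigma=s_{xy}t_{xy}$ and $\gamma=1/256\ge\eps/6$.
\end{proof}

Repeat a step of a fixed type with the same $\varphi$ and $\eps$. Let $m_n$ be the conditional expectation of $\varphi$ given the first two components after $n$ steps, and put $v_n=\E(\varphi-m_n)^2$. By orthogonality, the Cauchy--Schwarz inequality and \eqref{eq.sigma},
\[
v_n-v_{n+1}=\E(m_{n+1}-m_n)^2\ \ge\ \bigl(\E[(\varphi-m_n)\sigma]\bigr)^2\ \ge\ \eps^2v_n^2/36 .
\]
Since $v_0\le1$, we reach $v_n\le\delta$ within $T=\lceil36/(\eps\delta)^2\rceil$ steps. For fixed $\delta$, we have $T\eps^4\to0$ as $\eps\to0$. We have shown:
\begin{quote}
$(\dagger)$ Finitely many steps make $\E(\varphi-\E[\varphi|XY])^2$ as small as desired, with the sum of $\eps^4$ over these steps as small as desired.
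\end{quote}

\subsection{The padding step}
This step is a one-time pad. Fix distinct $k,l\in N$, and let $q$ be a common denominator of the conditional probabilities of $\xi$ given $(\xi_k,\xi_l)$. For each value of $(\xi_k,\xi_l)$, split $\mathbb Z/q\mathbb Z$ into parts indexed by the values of $\xi$, with sizes proportional to these probabilities. Choose $V$ uniformly in the part of the actual value. Then $V$ is uniform and independent of $(\xi_k,\xi_l)$, and $(\xi_k,\xi_l,V)$ determines $\xi$.

Let $R$ be uniform on $\mathbb Z/q\mathbb Z$ and independent of $(\xi,V)$. Put $\xi_k^+=R$ and $\xi_l^+=R+V$, and leave the other components unchanged. Each new part is independent of $\xi$. So the step is conservative for singletons, and it preserves every statement that does not involve both $k$ and $l$. It also preserves $kl$, because $(R,R+V)$ is uniform and independent of $(\xi_k,\xi_l)$. Finally, $(\xi_k',\xi_l')$ determines $\xi$.

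\subsection{Proof of Theorem~\ref{thm.con}}
Choose a finite vector $\xi^0$, a type, and possibly a pair $\{k,l\}$. Proceed in rounds $n=1,2,\dots$. In round $n$, apply $(\dagger)$ with accuracy $1/n$ to each $\{0,1\}$-valued function of the variable $Z$ present at the start of the round. If a pair was chosen, end the round with a padding step. Keep the sum of $\eps^4$ over all steps of all rounds below $1/2$.

By Kolmogorov's extension theorem, all stages can be defined on one probability space. Let each component of $\xi^\infty$ be the sequence of its finite stages. This vector has four properties.
\begin{itemize}
\item[(L1)] A statement that holds at all stages holds for $\xi^\infty$. To see this, fix functions of one stage and apply martingale convergence to the conditioning variables.
\item[(L2)] The variable $Z^\infty$ is measurable with respect to $X^\infty Y^\infty$. Hence $zu|{*}$ holds.
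\item[(L3)] If padding is used, $(\xi_k^\infty,\xi_l^\infty)$ determines $\xi^\infty$. Hence the other two components are independent given this pair.
\item[(L4)] If all steps are conservative for $K$, then $\xi^0$ has the same conditional law given $\xi_K^\infty$ as given $\xi_K^0$. Hence a statement $ij|K$ that fails for $\xi^0$ fails for $\xi^\infty$. This always applies to $K=\emptyset$.
\end{itemize}

The \emph{parity vector} is uniform on the four-bit strings of even sum. It satisfies all statements of orders $0$ and $1$, and none of order $2$. We use the following choices.
\[
\begin{array}{c|l|c|c}
\text{row}&\xi^0&\text{type}&\text{padding}\\ \hline
1&\text{parity}&1&\text{none}\\
2&Z,U\text{ independent fair bits},\ X=Z\oplus U,\ Y=0&1&\{z,u\}\\
3&Z,U\text{ independent fair bits},\ X=\min(Z,U),\ Y=\max(Z,U)&1&\{z,u\}\\
4&\text{parity}&2&\text{none}\\
5&\text{parity}&3&\text{none}\\
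6&Y,U\text{ independent fair bits},\ Z=Y\oplus U,\ X=0&3&\{y,u\}\\
7&0000,\ 1001,\ 0110\text{ with mass }\tfrac14;\ \ 0101,\ 1101\text{ with mass }\tfrac18&3&\{y,u\}\\
8&\text{parity}&4&\text{none}
\end{array}
\]
The strings in row 7 list $(x,y,z,u)$. The starting vectors in rows 3 and 7 are relabellings of Examples 1 and 2 of \cite{Stu21}.

In each row, $\xi^0$ satisfies the required statements of orders $0$ and $1$, and every step preserves them. So (L1)--(L3) give the middle column of the theorem. The statement in the last column fails for $\xi^0$. In rows 1--3 and 5--7, it fails for $\xi^\infty$ by (L4). In row 8, (L4) shows that $xy|{*}$ fails. Since $xy|u$ holds, $xz|{*}$ fails by (S).

In row 4, the entropy $H(X^0|ZU)$ starts at $\ln2$ and drops by at most $I(\xi;Z^+U^+)\le\eps^4$ in each step. By martingale convergence,
\[
H(X^0|Z^\infty U^\infty)\ge\ln2-\tfrac12>0 .
\]
But $X^0\oplus Y^0=Z^0\oplus U^0$. So $xy|{*}$ would make $X^0$ measurable with respect to $Z^\infty U^\infty$. It therefore fails, and the proof is complete.

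\section{Appendix: dominated distributions}\label{app.dens}
By Theorems~\ref{thm.matus} and~\ref{thm.rules}, it suffices to prove the seven remaining rules. Let $p_K$ denote the marginal densities, with the convention $0/0=0$.

\subsection{The rules (E:3)--(E:5) and (I:13)}
Define the almost surely finite random variables
\[
\delta(ij|K)=\ln\frac{p_{ijK}\,p_K}{p_{iK}\,p_{jK}}(\xi).
\]
Since $p_{iK}p_{jK}/p_K$ is a probability density, $\E e^{-\delta}\le1$. Also, $ij|K$ holds exactly when $\delta(ij|K)=0$ almost surely.

In each of (E:3)--(E:5), cancellation of factors shows that the sum of $\delta$ over the premises equals its sum over the conclusions. Under the premises, the four conclusion terms thus satisfy $\sum\delta=0$. The inequality between the arithmetic and geometric means gives $\frac14\sum e^{-\delta}\ge1$, while this variable has mean at most $1$. So equality holds almost surely, and all four terms vanish.

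Under the premises of (I:13), the joint density equals $p_{xz}p_{yz}p_{xu}p_{yu}/(p_xp_yp_zp_u)$. This factorization gives $xy|{*}$.

\subsection{Reduction to a binary variable}
For (I:14) and (I:15), let $q_x$ be the conditional density of $(Y,Z,U)$ given $X=x$. By Fubini's theorem, the premises say that for almost every $x$:
\begin{itemize}
\item $q_x(y,z)=q_x(z)p(y|z)$ and $q_x(z,u)=q_x(u)p(z|u)$;
\item $Z\ci U|Y$ under $q_x$;
\item $q_x(y,u)=q_x(u)p(y|u)$ for (I:14), or $q_x(y)=p(y)$ for (I:15).
\end{itemize}
So the premises persist when the law of $X$ is replaced by the uniform law on any two such points $x,x'$. The conclusion for this new vector reads
\[
q_x(y,z,u)\,q_{x'}(y,u)=q_{x'}(y,z,u)\,q_x(y,u)\quad\text{almost everywhere}.
\]
Integrating over $x'$ gives $xz|{*}$ for the original vector. We may therefore assume that $X$ is binary.

For (I:19), condition on $Z=z$ instead. The premises say that $X\ci Y$ under $q_z$, and that the laws of $X$ given $U$, of $Y$ given $U$, and of $U$ given $(X,Y)$ do not depend on $z$. The same argument lets us assume that $Z$ is binary.

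Below we use the chain rule and the data processing inequality for mutual information on standard Borel spaces \cite{Gra11}.

\subsection{The rules (I:14), (I:15) and (I:19)}
Let $X$ be binary. Expanding $I(Z;XU|Y)$ in two ways and using $zu|{*}$ gives
\[
I(X;Z|YU)+I(Z;U|Y)=I(X;Z|Y)\le\ln2 .
\]
Draw $X'$ from the law of $X$ given $U$, conditionally independently of $\xi$. By $xz|u$, the pairs $(X',Z)$ and $(X,Z)$ have the same law. Since $I(Z;U|Y)\ge I(X';Z|Y)$, it suffices to prove $I(X';Z|Y)\ge I(X;Z|Y)$.

Under $xy|u$, the pairs $(X',Y)$ and $(X,Y)$ also have the same law. Hence, using $xy|z$,
\[
I(X';Z|Y)\ge H(X'|Y)-H(X'|Z)=H(X|Y)-H(X|Z)=I(X;Z|Y).
\]
This proves (I:14).

Under $xy$, put $F(x,z)=p(x|z)/p(x)$. By $xy|z$ and $xy$, we have $\E[F(x,Z)|Y]=1$ for each $x$. So $F$ has mean one under the law that keeps the marginals $(X',Y)$ and $(Y,Z)$ and makes $X'\ci Z|Y$. By non-negativity of the Kullback--Leibler divergence,
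\[
I(X';Z|Y)\ge\E\ln F(X',Z)=I(X;Z)=I(X;Z|Y).
\]
This proves (I:15).

For (I:19), let $Z$ be binary, and draw $Z'$ from $U$ in the same way. Replacing $Z$ by $Z'$ preserves its joint law with $X$ and its joint law with $Y$. We have $I(X;Y)\le I(X;Z)<\infty$, and for $V=Z$ or $V=Z'$,
\[
I(V;XY)=I(V;X)+I(V;Y)-I(X;Y)+I(X;Y|V).
\]
The last term vanishes for $V=Z$. Consequently
\[
I(Z;XYU)=I(Z;XY)\le I(Z';XY)\le I(Z';U)=I(Z;U).
\]
Thus $Z\ci XY|U$, which contains $xz|{*}$. This completes the proof of Theorem~\ref{thm.dens}.

\end{document}
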